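\documentclass{amsart}
\usepackage{amssymb,ytableau}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Frame}{\mathsf{Frame}}
\newcommand{\inc}{\mathrm{Inc}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title[Frames in $d$-complete posets]{Frames in $d$-complete posets:\\ Proof of the Ilango--Pechenik--Zlatin\\ bottom tree conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A skew increasing tableau may have several rectifications under $K$-theoretic jeu de taquin. R.~Ilango, O.~Pechenik, and M.~Zlatin (2018) conjectured that, in any $d$-complete poset, all of them agree on the bottom tree of the poset. For Young diagrams, this is due to H.~Thomas and A.~Yong (2009), and it underlies the proof of the Cameron--Fon-Der-Flaass conjecture by R.~Patrias and O.~Pechenik (2020).

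We prove the conjecture for all $d$-complete posets, without using their classification, by giving a formula for the labels on the bottom tree. As an application, we obtain a type-uniform proof of the frame theorem for $K$-promotion on minuscule posets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{$K$-theoretic jeu de taquin} of H.~Thomas and A.~Yong \cite{TY} was invented to compute in the $K$-theory of Grassmannians. It has since been extended to all minuscule varieties \cite{BS,CTY}, and it has become a basic tool in the dynamics of plane partitions \cite{DPS,PP}. Its main defect is that the rectification of a skew tableau depends on the order in which slides are performed.

A natural home for jeu de taquin is R.~Proctor's class of \emph{$d$-complete posets} \cite{Proctor}, which includes Young diagrams, shifted Young diagrams, rooted trees, and minuscule posets. For tableaux without repeated labels, rectification is unique in every $d$-complete poset \cite{Proctor:jdt}. The purpose of this paper is to settle a conjecture of R.~Ilango, O.~Pechenik, and M.~Zlatin \cite{IPZ} about how much of this uniqueness survives when labels repeat.

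As in \cite{IPZ}, our $d$-complete posets $\PP$ are finite and connected, and are oriented so as to have a minimum $\hat 0$. The \newword{bottom tree} $\Tree(\PP)$ is the set of $b \in \PP$ for which $\{x : x \le b\}$ is a chain. In a Young diagram, it consists of the first row and the first column.

\begin{conjecture}[{\cite[Conjecture~44]{IPZ}}]\label{conj:main}
Any two rectifications of a skew increasing tableau on a $d$-complete poset $\PP$ have the same restriction to $\Tree(\PP)$.
\end{conjecture}

\begin{remark}
The restriction to $\Tree(\PP)$ is necessary. Uniqueness already fails in box $(2,2)$ of a Young diagram; see Example~\ref{ex:two}.
\end{remark}

We prove a stronger statement, in which slides may run in both directions.

\begin{theorem}\label{thm:main}
Let $R$ and $S$ be increasing tableaux of straight shape on a $d$-complete poset $\PP$. If $R$ and $S$ are connected by a sequence of forward and reverse slides, then they have the same restriction to $\Tree(\PP)$.
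\end{theorem}

For Young diagrams, Conjecture~\ref{conj:main} follows from the description of the first row of a rectification by longest increasing subsequences \cite[Theorem~6.1]{TY}, together with its transpose. Shifted shapes are handled by doubling them to ordinary ones \cite{CTY,BS}. Both methods use reading words, which are unavailable in general. Pechenik \cite{Pechenik:minuscule} established the main dynamical consequence of the conjecture for all minuscule posets, arguing type by type and using a computer in the exceptional types. He identified a uniform proof of Conjecture~\ref{conj:main} as a likely key step toward a uniform treatment, and described the conjecture as mysterious.

Our argument bears some resemblance to the proof of the Cameron--Fon-Der-Flaass conjecture \cite{CFDF} by R.~Patrias and Pechenik \cite{PP}. They give up on the interior of a tableau and work only with its \emph{frame}. They follow the \emph{flow path} of a slide, and they walk along the frame, where each step is forced. Here the bottom tree plays a role like that of the frame. Our main ingredient is a substitute for increasing subsequences, defined by decreasing sequences in a Bruhat order. These sequences are modeled on the defining chains of standard monomial theory \cite{LMS}, and we modify them in the manner of P.~Littelmann's root operators \cite{Littelmann}; for the relation of those operators to ordinary jeu de taquin, see \cite{vanLeeuwen}. The real difficulty comes from repeated labels. We overcome it using V.~Deodhar's lifts \cite{Deodhar} and the irreducibility of Richardson varieties \cite{Kumar:positivity}.

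In Section~\ref{sec:reformulation}, we realize $\PP$ inside a root system and replace Theorem~\ref{thm:main} by a formula for the labels on $\Tree(\PP)$. Section~\ref{sec:proof} proves this formula. In Section~\ref{sec:minuscule}, we combine it with the coprimality argument of \cite{PP} to recover the periodicity theorems of \cite{Pechenik:minuscule} without a computer.

\section{Reformulation in terms of Bruhat order}\label{sec:reformulation}

We begin with the definition of a slide. Elements of $\PP$ are called \newword{boxes}, and $c \lessdot x$ means that $x$ covers $c$. Let $\kappa \subseteq \nu$ be order ideals. An \newword{increasing tableau} of shape $\nu/\kappa$ is a strictly order-preserving map $T$ from $\nu \setminus \kappa$ to the positive integers. Its shape is \newword{straight} if $\kappa = \emptyset$. We write $T_{\le m}$ and $T_{>m}$ for its restrictions to labels at most $m$ and greater than $m$.

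Place bullets on a set $C$ of maximal boxes of $\kappa$. For $m = 1,2,\dots$ in turn, consider all pairs $c \lessdot x$ in which $c$ holds a bullet and $x$ holds $m$. Put $m$ in every such $c$ and a bullet in every such $x$. Erasing the bullets at the end gives an increasing tableau $T'$, the \newword{slide} of $T$ into $C$. A \newword{reverse slide} is the passage from $T'$ to $T$. Following \cite{PP}, we call the set of all pairs $c \lessdot x$ that were used the \newword{flow path}. A \newword{rectification} of $T$ is a tableau of straight shape obtained from $T$ by slides.

Let $\nu_m = \kappa \cup \{x : T(x) \le m\}$. By induction on $m$, the bullets present after step $m$ occupy maximal boxes of the order ideal $\nu_m$. Moreover, $T'_{\le m}$ is the slide of $T_{\le m}$ into $C$.

\begin{example}[cf.\ \cite{TY}]\label{ex:two}
The skew tableau on the left rectifies to both tableaux on the right.
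\[
\ytableausetup{smalltableaux}
\ytableaushort{\none\none\none 2,\none\none 2,134}
\qquad\qquad
\ytableaushort{124,3}
\qquad
\ytableaushort{124,34}
\]
To get the first, slide into $(1,3)$ before any other box. To get the second, slide into $(2,2)$, $(2,1)$, $(1,3)$, $(1,2)$, $(1,1)$ in this order.
\end{example}

Let $\Gamma$ be a finite simply-laced Dynkin diagram, not necessarily of finite type, with a distinguished node $o$. Its simple roots $\Delta = \{\alpha_i\}$ satisfy $(\alpha_i,\alpha_i) = 2$, while $(\alpha_i,\alpha_j)$ is $-1$ for adjacent nodes and $0$ for other distinct nodes. Let $s_i$ be the simple reflections, and let $\omega_i$ be weights with $(\omega_i,\alpha_j) = \delta_{ij}$. All roots below are real. The \newword{level} of a root is its coefficient of $\alpha_o$.

A sequence of nodes $i_1, \dots, i_N$ is \newword{minuscule} if every root
\[
\beta_k = s_{i_1} \cdots s_{i_{k-1}} \alpha_{i_k}
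\]
has level one. Such a sequence is a reduced word. Its \newword{heap} is the order on $\{1,\dots,N\}$ generated by putting $k$ below $l$ whenever $k<l$ and the nodes $i_k, i_l$ are equal or adjacent. The only fact we need about $d$-complete posets is that \emph{every connected $d$-complete poset is the heap of a minuscule sequence} \cite{Proctor,Stembridge}.

Fix such a realization of $\PP$, in which every node of $\Gamma$ occurs. We identify the box $k$ with the root $\beta_k$, so that $\hat 0 = \alpha_o$, and we call $i_k$ its \newword{color}. Relisting the boxes along any linear extension changes the word only by commutations and does not change these roots. Hence, for each order ideal $\nu$, there is a Weyl group element $u_\nu$ with
\begin{equation}\label{eq:inversions}
\nu = \{ \beta > 0 : u_\nu^{-1} \beta < 0 \}.
\end{equation}
The following facts are largely standard, but we include proofs.

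\begin{lemma}\label{lem:roots}
\leavevmode
\begin{itemize}
\item[(a)] If $y \in \PP$ and $\beta$ is a root of level one with $y - \beta \in \NN\Delta$, then $\beta \in \PP$ and $\beta \le y$.
\item[(b)] Distinct boxes satisfy $(x,y) \in \{0,1\}$, and incomparable boxes are orthogonal.
\item[(c)] If $c \lessdot x$, then $\alpha = x-c$ is a simple root other than $\alpha_o$. Moreover $(x,\alpha) = 1$, so $x = s_\alpha c$.
\item[(d)] Let $c, x, \alpha$ be as in (c), and let $y \in \PP$. If $(y,\alpha) > 0$ and $y \not\le x$, then $s_\alpha y = y - \alpha$ is a box with $c < s_\alpha y < y$. If $(y,\alpha) < 0$ and $y \not\ge c$, then $s_\alpha y = y + \alpha$ is a box with $y < s_\alpha y < x$.
\item[(e)] The diagram $\Gamma$ is a tree. If $b \in \Tree(\PP)$ and $b_0 \lessdot \dots \lessdot b_n = b$ are the boxes weakly below $b$, then their colors $j_0 = o, j_1, \dots, j_n$ form a path, and $b_k = \alpha_{j_0} + \dots + \alpha_{j_k}$. A box $x$ involves $\alpha_{j_n}$ if and only if $x \ge b$.
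\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $\nu = \{t : t \le y\}$. By \eqref{eq:inversions}, $u_\nu^{-1}$ sends each simple root other than $\alpha_o$ to a positive root. Hence $u_\nu^{-1}\beta = u_\nu^{-1}y - u_\nu^{-1}(y-\beta)$ is negative, and $\beta \in \nu$.

(b) Incomparable boxes are consecutive in some linear extension and have distinct nonadjacent colors, so they are orthogonal. If $(x,y) = -m < 0$, then \eqref{eq:inversions} puts the root $x + my$ in $\PP$, although its level exceeds one. Finally, suppose $x<y$ and $(x,y) = m \ge 2$, with $x$ chosen minimal. Let $\nu = \{t : t < x\}$. Then $u_\nu^{-1}x$ is a simple root $\alpha_i$, and $u_\nu^{-1}y$ is a different positive root. The root $t = mx - y$ has positive level, and $u_\nu^{-1}t = -s_i u_\nu^{-1}y$ is negative. So $t$ is a box below $x$ with $(t,x) = m$, contradicting minimality.

(c) List $c$ and $x$ consecutively. Their colors $i,i'$ are adjacent, so $c = u\alpha_i$ and $x = u(\alpha_i + \alpha_{i'})$ for some $u$. Thus $x-c$ is a root of level zero with $(x,x-c) = 1$, and it is positive by (a). Some simple root $\alpha$ occurring in $x-c$ therefore has $(x,\alpha) > 0$. By (a), $x' = s_\alpha x$ is a box below $x$. By (b), $2 - (x,\alpha)^2 = (x,x') \ge 0$, so $x' = x - \alpha$. Now (a) gives $c \le x' < x$, whence $x' = c$.

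(d) In the first case, $(y,x) = (y,c) + (y,\alpha)$ and (b) force $(y,\alpha) = (y,x) = 1$. Hence $x<y$, and $s_\alpha y - c = y - x$ lies in $\NN\Delta$ by (c). In the second case, we likewise get $(y,\alpha) = -1$ and $(y,c) = 1$. Hence $y<c$, and $x - s_\alpha y = c - y$ lies in $\NN\Delta$. In both cases, apply (a).

(e) By induction on $k$, the level of $\beta_k$ is $(\omega_o - \alpha_{i_1} - \dots - \alpha_{i_{k-1}}, \alpha_{i_k})$. So the first occurrence of a node other than $o$ is preceded by exactly one occurrence of an adjacent node, and $\Gamma$ is a tree. Now list $b_0, \dots, b_n$ first. Consecutive colors are adjacent. Also $j_{k+1} \ne j_{k-1}$, since otherwise $b_{k+1} = b_k - b_{k-1}$ would have level zero. Thus the colors form a path, and the formula for $b_k$ follows. The last claim follows from (a) and (c), because roots have connected support.
\end{proof}

From now on, $W$ is the group generated by the $s_i$ with $i \ne o$, and simple roots and reflections are those of $W$. We write $\le$ for its Bruhat order. For $x \in W\alpha_o$, let
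\[
F_x = \{ w \in W : w\alpha_o = x \}.
\]
This is a coset of the standard parabolic subgroup generated by the nodes not adjacent to $o$. By Lemma~\ref{lem:roots}(c), $\PP \subseteq W\alpha_o$.

Fix $b \in \Tree(\PP)$ with $b \ne \hat 0$, let $j$ be its color, and put $\omega = \omega_j$. The stabilizer of $\omega$ in $W$ is the subgroup $W_K$ generated by the $s_i$ with $i \neq o,j$. Give $W\omega \cong W/W_K$ the Bruhat order $\preceq$, in which $\omega$ is least.

A \newword{word} is a finite sequence $x_1 \cdots x_n$ of boxes. It \newword{avoids} $b$ if there are $w_k \in F_{x_k}$ with
\[
w_1 \omega \succeq w_2 \omega \succeq \dots \succeq w_n \omega.
\]
We call $(w_1, \dots, w_n)$ a \newword{witness}. A word without a witness \newword{forces} $b$. Subwords of a word avoiding $b$ also avoid $b$. By convention, every nonempty word forces $\hat 0$. A \newword{word of} a tableau is a word whose boxes carry strictly increasing labels.

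\begin{example}
Let $\PP$ be a Young diagram and $b = (1,k+1)$. Then $W\omega$ is the set of $k$-subsets of the columns, and $F_x\omega$ consists of the subsets containing the column of $x$. A witness covers the word by $k$ subsequences that move weakly left. So a word forces $b$ exactly when $k+1$ of its letters move strictly right.
\end{example}

The next theorem thus extends \cite[Theorem~6.1]{TY}. It implies Theorem~\ref{thm:main}, because its criterion does not mention $R$.

\begin{theorem}\label{thm:formula}
Let $T$ be an increasing tableau on $\PP$, and let $R$ be a tableau of straight shape connected to $T$ by forward and reverse slides. For $b \in \Tree(\PP)$ and $m \ge 1$, the box $b$ lies in the shape of $R_{\le m}$ if and only if some word of $T_{\le m}$ forces $b$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:formula}}\label{sec:proof}

Slides commute with restriction to labels at most $m$, so we may ignore $m$. They also preserve the set of labels that occur, which settles the case $b = \hat 0$. Assume that $b \ne \hat 0$.

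First consider $R$ itself. Suppose that $b$ is not in its shape. By Lemma~\ref{lem:roots}(e), no box $x$ of $R$ involves $\alpha_j$, so by Lemma~\ref{lem:roots}(c), each $F_x$ meets $W_K$. Hence every word of $R$ has a witness with all $w_k\omega = \omega$.

Suppose instead that $b$ is in the shape of $R$. In the notation of Lemma~\ref{lem:roots}(e), $b_0 \cdots b_n$ is a word of $R$. Assume that it has a witness $(w_0, \dots, w_n)$. Then
\begin{equation}\label{eq:perp}
(w_k\omega, b_k) = (\omega, \alpha_o) = 0 \qquad \text{for all $k$.}
\end{equation}
Let $S_k$ be the set of nodes whose roots occur in $\omega - w_k\omega \in \NN\Delta$. As $\omega$ is fundamental, $S_k$ is either empty or a connected set containing $j$. Since the $w_k\omega$ decrease in Bruhat order, $S_0 \supseteq S_1 \supseteq \cdots$.

We now walk up the tree, showing that $j_k \notin S_k$. This is clear for $k=0$. If it holds for some $k<n$, then $S_k$ lies in the component of $\Gamma - j_k$ containing $j$. The only node of this component whose root is not orthogonal to $b_k$ is $j_{k+1}$, and $(\omega,b_k) = 0$. So \eqref{eq:perp} gives $j_{k+1} \notin S_k$, and thus $j_{k+1} \notin S_{k+1}$. At the end we have $j \notin S_n$, so $w_n\omega = \omega$. Since $(\omega,b) = 1$, this contradicts \eqref{eq:perp}. Hence $b_0 \cdots b_n$ forces $b$.

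This proves Theorem~\ref{thm:formula} when $T = R$. The general case is then a consequence of the following proposition.

\begin{proposition}\label{prop:slide}
Let $T'$ be a slide of $T$. Then all words of $T$ avoid $b$ if and only if all words of $T'$ avoid $b$.
\end{proposition}

The proof requires some preparation on Bruhat order. Given a simple reflection $s = s_\alpha$, write $w^-$ and $w^+$ for the smaller and the larger of $w$ and $sw$. By the lifting property \cite[Proposition~2.2.7]{BB}, the maps $w \mapsto w^\pm$ preserve Bruhat order and induce order-preserving maps on $W\omega$. For $w \in F_x$, we have $(x,\alpha) = (\alpha_o, w^{-1}\alpha)$. Therefore
\begin{equation}\label{eq:signs}
sw < w \text{ if } (x,\alpha) > 0, \qquad sw > w \text{ if } (x,\alpha) < 0, \qquad sF_x = F_x \text{ if } (x,\alpha) = 0.
\end{equation}

\begin{lemma}[Deodhar \cite{Deodhar}]\label{lem:lifts}
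Let $F$ be a left or right coset of a standard parabolic subgroup of $W$, and let $w \in W$. When nonempty, $\{v \in F : v \le w\}$ has a greatest element and $\{v \in F : v \ge w\}$ has a least element.
\end{lemma}

\begin{proof}
By inversion, we may take $F = uW_J$. Left multiplication by a simple reflection $s$ either preserves $F$, raises all of its elements, or lowers all of them. In the last two cases it is an order isomorphism $F \to sF$.

For the first claim, induct on the length of $w$ and choose $s$ with $sw<w$. If $s$ raises $F$, then for $v \in F$ we have $v \le w \iff v \le sw$. If $s$ lowers $F$, then $v \le w \iff sv \le sw$. If $sF = F$ and $v$ is the greatest element of $F$ below $sw$, then $v^+$ is the greatest below $w$.

For the second claim, induct on the minimal length in $F$. If $F = W_J$, then $w \in F$. Otherwise some $s$ lowers $F$, and $v \ge w \iff sv \ge w^-$.
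\end{proof}

The next two lemmas are what allow us to handle repeated labels.

\begin{lemma}\label{lem:diamond}
Let $\alpha, \alpha'$ be orthogonal simple roots with reflections $s,s'$. Suppose that $(x,\alpha)$ and $(x,\alpha')$ are both positive or both negative. If a Bruhat interval $[\delta,\gamma]$ meets $F_{sx}$ and $F_{s'x}$, then it meets $F_x$.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:lifts} to the four-element coset $\langle s,s' \rangle w$ shows that
\begin{equation}\label{eq:join}
\text{if $sw$ and $s'w$ are both less than $w$ and at most $v$, then $w \le v$.}
\end{equation}
Choose $\eta \in F_{sx}$ and $\eta' \in F_{s'x}$ in $[\delta,\gamma]$. Then $s\eta, s'\eta' \in F_x$.

In the negative case, $s\eta < \eta$ and $s'\eta' < \eta'$. Let $\zeta$ be the greatest element of $F_x$ below $\gamma$. Then $\min(\delta,s\delta) \le s\eta \le \zeta$, and similarly $\min(\delta,s'\delta) \le \zeta$. Either one of these minima is $\delta$, or \eqref{eq:join} applies. In both cases $\delta \le \zeta$.

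In the positive case, $s\eta > \eta$ and $s'\eta' > \eta'$. Let $\zeta$ be the least element of $F_x$ above $\delta$. From $\zeta \le s\eta$ and $s\zeta < \zeta$ we get $s\zeta \le \eta \le \gamma$. Similarly $s'\zeta \le \gamma$, so $\zeta \le \gamma$ by \eqref{eq:join}.
\end{proof}

\begin{lemma}\label{lem:neutral}
Suppose that $(z,\alpha) = 0$ and $\delta \le \gamma$. If $F_z$ meets $[\delta^-,\gamma^+]$, then it meets $[\delta,\gamma]$.
\end{lemma}

\begin{proof}
Let $G$ be the Kac--Moody group of the diagram $\Gamma - o$, with opposite Borel subgroups $B, B^-$, torus $H = B \cap B^-$, and root subgroups $U_{\pm\alpha}$; see \cite{Kumar:book}. In $G/B$, let $X_\gamma$ be the closure of $B\gamma B/B$ and let $X^\delta$ be the closure of $B^-\delta B/B$. For $\delta \le \gamma$, the Richardson variety $X_\gamma^\delta = X_\gamma \cap X^\delta$ is an irreducible projective variety of dimension $\ell(\gamma) - \ell(\delta)$ \cite{Kumar:positivity,KS}. Its $H$-fixed points are the $wB$ with $w \in [\delta,\gamma]$.

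Let $\lambda$ be a dominant integral weight of $G$ with $(\lambda,\alpha_i) = -(\alpha_o,\alpha_i)$ for all $i \ne o$. It has the same stabilizer in $W$ as $\alpha_o$. Let $e$ be a highest weight vector of the irreducible module $V(\lambda)$. Choose $v \in F_z$, and let $\Omega \subseteq G/B$ be the open set of points $gB$ for which $ge$ has a nonzero component of weight $v\lambda$. The weight $v\lambda$ is extremal and orthogonal to $\alpha$, so it is the only weight in its $\alpha$-string. Hence $\Omega$ is stable under $U_\alpha$ and $U_{-\alpha}$.

We claim that $\Omega$ meets $X_\gamma^\delta$ if and only if $F_z$ meets $[\delta,\gamma]$. Indeed, $wB \in \Omega$ exactly when $w \in F_z$. Conversely, take a point of $\Omega \cap X_\gamma^\delta$. Since $v\lambda$ is extremal, a one-parameter subgroup of $H$ contracts the image of this point in $\mathbb{P}(V(\lambda))$ to the line of weight $v\lambda$. The fiber of $X_\gamma^\delta$ over this line is thus nonempty, closed, and $H$-stable. It therefore contains a fixed point $wB$, and $w \in F_z$.

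Now suppose that $s\gamma > \gamma$. Both $X_{s\gamma}$ and $X^\delta$ are stable under $U_{-\alpha}$. The closure of $U_{-\alpha}X_\gamma^\delta$ is thus an irreducible subvariety of $X_{s\gamma}^\delta$. It contains both $X_\gamma^\delta$ and the point $s\gamma B$, so by dimension it is all of $X_{s\gamma}^\delta$. If the open set $\Omega$ meets $X_{s\gamma}^\delta$, it must then meet $U_{-\alpha}X_\gamma^\delta$, and hence $X_\gamma^\delta$.

In the same way, if $s\delta < \delta$, then $U_\alpha X_\gamma^\delta$ is dense in $X_\gamma^{s\delta}$, and $\Omega$ meets one of $X_\gamma^{s\delta}$, $X_\gamma^\delta$ only if it meets the other. These two steps take us from $[\delta^-,\gamma^+]$ to $[\delta^-,\gamma]$, and then to $[\delta,\gamma]$.
\end{proof}

To apply these lemmas, we must combine witnesses of different words. For a nonempty word $A$, let $L(A)$ be the set of $w \in W$ such that $w\omega \preceq w_n\omega$ for some witness $(w_1,\dots,w_n)$ of $A$. Let $U(A)$ be the set of $w$ such that $w\omega \succeq w_1\omega$ for some witness. For the empty word, both sets are $W$. Then $L(A)$ is a lower set and $U(A)$ is an upper set. A concatenation $AD$ avoids $b$ if and only if $L(A) \cap U(D) \ne \emptyset$, and $AxD$ avoids $b$ if and only if $F_x$ meets $L(A) \cap U(D)$.

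\begin{lemma}\label{lem:directed}
Any two elements of $L(A)$ have a common upper bound in $L(A)$. Any two elements of $U(A)$ have a common lower bound in $U(A)$.
\end{lemma}

\begin{proof}
Bruhat order on $W$, and on each coset of $W_K$, is directed and has a minimum \cite[Chapter~2]{BB}. This settles the empty word.

Let $w,w' \in L(Ax)$. There are $\zeta,\zeta' \in F_x \cap L(A)$ with $w\omega \preceq \zeta\omega$ and $w'\omega \preceq \zeta'\omega$. By induction and Lemma~\ref{lem:lifts}, some $\eta \in F_x \cap L(A)$ lies above both $\zeta$ and $\zeta'$. Each of $w,w'$ then lies below an element of the coset $\eta W_K$, which is directed and contained in $L(Ax)$.

For $w,w' \in U(xA)$, we similarly find $\eta \in F_x \cap U(A)$ with $\eta\omega \preceq w\omega, w'\omega$. The minimum of $\eta W_K$ is the required lower bound.
\end{proof}

We can now state the rules that move a letter along the flow path.

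\begin{lemma}\label{lem:rules}
Let $c \lessdot x$ and $\alpha = x-c$. Let $A,D,N$ be words, where all letters of $N$ are orthogonal to $\alpha$.
\begin{itemize}
\item[(i)] If $AxND$ avoids $b$, and $D$ is empty or begins with a letter $y$ having $(y,\alpha)<0$, then $AcND$ avoids $b$.
\item[(ii)] If $AxND$ and $AcD$ avoid $b$, then $AcND$ avoids $b$.
\item[(i$'$)] If $ANcD$ avoids $b$, and $A$ is empty or ends with a letter $y$ having $(y,\alpha)>0$, then $ANxD$ avoids $b$.
\item[(ii$'$)] If $ANcD$ and $AxD$ avoid $b$, then $ANxD$ avoids $b$.
\item[(iii)] Let $z$ be a box, and let $t, t'$ be boxes that both cover $z$ or are both covered by $z$. Suppose that $(t-z,t'-z) = 0$. If $AtD$ and $At'D$ avoid $b$, then $AzD$ avoids $b$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a witness of $AxN$ and apply $w \mapsto w^-$ to the entries belonging to $xN$. By \eqref{eq:signs}, the result is a witness of $AcN$. Hence
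\begin{equation}\label{eq:lower}
w \in L(AxN) \implies w^- \in L(AcN).
\end{equation}
This proves (i) for empty $D$. For nonempty $D$, the entry $w$ belonging to $y$ in a witness of $AxND$ lies in $L(AxN) \cap U(D)$ and satisfies $w = w^-$. So (i) again follows from \eqref{eq:lower}.

For (ii), induct on the length of $N$, the empty case being trivial. Write $N = N'z$. The subword $AxN'D$ avoids $b$, so by induction there is $w \in L(AcN') \cap U(D)$. There is also $\zeta \in F_z \cap L(AxN') \cap U(D)$, and $\zeta^- \in L(AcN')$ by \eqref{eq:lower}. Using Lemma~\ref{lem:directed}, choose $\delta \in U(D)$ below $w$ and $\zeta$, and choose $\gamma \in L(AcN')$ above $w$ and $\zeta^-$. Then $\delta \le \gamma$ and $\delta \le \zeta \le \gamma^+$. By Lemma~\ref{lem:neutral}, $F_z$ meets $[\delta,\gamma] \subseteq L(AcN') \cap U(D)$. Thus $AcN'zD$ avoids $b$.

The proofs of (i$'$) and (ii$'$) are obtained by reversing all words and all Bruhat inequalities, which exchanges $L$ with $U$ and $w^-$ with $w^+$. This is legitimate because \eqref{eq:signs} and Lemmas~\ref{lem:neutral} and~\ref{lem:directed} are symmetric. The counterpart of \eqref{eq:lower} is that $w \in U(NcD)$ implies $w^+ \in U(NxD)$.

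For (iii), Lemma~\ref{lem:directed} provides $\delta \in U(D)$ and $\gamma \in L(A)$ such that $[\delta,\gamma]$ meets both $F_t$ and $F_{t'}$. By Lemma~\ref{lem:roots}(c) and Lemma~\ref{lem:diamond}, it meets $F_z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slide}]
Let $T^{(m)}$ be the filling after step $m$ of the slide, with its bullets ignored. It agrees with $T'$ on labels at most $m$, and with $T$ on larger labels. We show that all words of $T^{(m-1)}$ avoid $b$ if and only if all words of $T^{(m)}$ do. These two fillings differ only in the positions of the label $m$.

Assume that all words of $T^{(m-1)}$ avoid $b$. Any other word of $T^{(m)}$ has the form $AcD$, where $c \lessdot x$ is a pair of the flow path used at step $m$. Put $\alpha = x-c$. The word $AxD$ belongs to $T^{(m-1)}$, so it avoids $b$. By rule (i), we are done unless $D = NyD'$, where $N$ is orthogonal to $\alpha$ and $(y,\alpha) > 0$.

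In that case $T(y) > T(x)$, so $y \not\le x$. By Lemma~\ref{lem:roots}(d), the box $y' = y - \alpha$ satisfies $c < y' < y$. Since $c$ is maximal in $\nu_{m-1}$, every box $t$ with $c < t \le y'$ has $T(t) \ge m$. In particular, $m \le T(y') < T(y)$.
\begin{itemize}
\item If $T(y') = m$, then $y'$ covers $c$, and $(y'-c,\alpha) = -1+1 = 0$. Both $AxD$ and $Ay'D$ are words of $T^{(m-1)}$. By rule (iii), $AcD$ avoids $b$.
\item If $T(y') > m$, then $Axy'yD'$ is a word of $T^{(m-1)}$. By rule (i), $Acy'yD'$ avoids $b$, and so does its subword $AcyD'$. By rule (ii), $AcNyD' = AcD$ avoids $b$.
\end{itemize}

Conversely, assume that all words of $T^{(m)}$ avoid $b$. Any other word of $T^{(m-1)}$ has the form $AxD$, with $c \lessdot x$ and $\alpha$ as before, and $AcD$ avoids $b$. By rule (i$'$), we are done unless $A = A'yN$, where $N$ is orthogonal to $\alpha$ and $(y,\alpha) < 0$.

In that case $T'(y) < T'(c)$, so $y \not\ge c$. By Lemma~\ref{lem:roots}(d), the box $y' = y + \alpha$ satisfies $y < y' < x$. A box $t$ with $y' \le t < x$ is a nonmaximal box of $\nu_m$, so it holds no bullet after step $m$. As it lies above the labeled box $y$, it is labeled, with $T'(t) \le m$. In particular, $T'(y) < T'(y') \le m$.
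\begin{itemize}
\item If $T'(y') = m$, then $x$ covers $y'$, and $(x-y',\alpha) = 1-1 = 0$. Both $AcD$ and $Ay'D$ are words of $T^{(m)}$. By rule (iii), $AxD$ avoids $b$.
\item If $T'(y') < m$, then $A'yy'cD$ is a word of $T^{(m)}$. By rule (i$'$), $A'yy'xD$ avoids $b$, and so does $A'yxD$. By rule (ii$'$), $A'yNxD = AxD$ avoids $b$. \qedhere
\end{itemize}
\end{proof}

\section{Application to minuscule posets}\label{sec:minuscule}

The two theorems of this section are due to Pechenik \cite{Pechenik:minuscule}, extending the rectangular cases in \cite{Pechenik:frames,PP}. Our contribution is to derive them from Theorem~\ref{thm:formula}, with no appeal to the computations of \cite{MP}.

Let $\PP$ be minuscule. Then we may take $\Gamma$ to be of finite type and $\PP$ to be the set of all roots of level one. The longest element $w_\circ \in W$ acts on $\PP$ as an order-reversing involution $x \mapsto x^*$; see \cite[Section~2]{BS}. Let $r(x)$ be the height of $x$ and $h$ the Coxeter number, so that $r(x) + r(x^*) = h$. Define $\Frame(\PP) = \Tree(\PP) \cup \Tree(\PP)^*$. This is the \emph{doubletree} of \cite{Pechenik:minuscule}.

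Let $\inc^q(\PP)$ be the set of increasing tableaux of shape $\PP$ with labels at most $q$. The \newword{$K$-promotion} $\Psi(T)$ is obtained by erasing the label $1$, sliding into its box, subtracting $1$ from all labels, and filling the empty boxes with $q$. If $1$ does not occur, one only subtracts. For $q = h-1+c$, this action is isomorphic to rowmotion on the order ideals of the product of $\PP$ with a $c$-element chain \cite{DPS,DSV}.

Put $T^*(x) = q+1-T(x^*)$. The \newword{$K$-evacuation} $\EE(T)$ is defined by requiring that $\EE(T)_{\le m}$ have the shape of $\Psi^{q-m}(T)_{\le m}$. This is the shape of a rectification of $T_{>q-m}$. We use the following standard identities \cite{TY,Pechenik:frames,Pechenik:minuscule}, in which $\Theta(T) = \EE(T)^*$:
\[
\EE^2 = \mathrm{id}, \qquad \Psi^q = \Theta^2, \qquad \Psi(T^*) = \Psi^{-1}(T)^*.
\]

\begin{theorem}\label{thm:frame}
For every $T \in \inc^q(\PP)$, the tableaux $T$ and $\Psi^q(T)$ agree on $\Frame(\PP)$.
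\end{theorem}

\begin{proof}
The element $w_\circ$ reverses Bruhat order on $W\omega$. So if $(w_1,\dots,w_n)$ is a witness of $x_1 \cdots x_n$, then $(w_\circ w_n, \dots, w_\circ w_1)$ is a witness of $x_n^* \cdots x_1^*$. Hence $T_{>q-m}$ has a word forcing $b$ if and only if $(T^*)_{\le m}$ does. By Theorem~\ref{thm:formula}, $\EE(T)$ and $T^*$ agree on $\Tree(\PP)$.

We finish as in \cite{Pechenik:frames}. Applying $*$ to this statement shows that $\Theta(T)$ and $T$ agree on $\Tree(\PP)^*$. Applying the statement to $\EE(T)$ in place of $T$ shows that they agree on $\Tree(\PP)$. So $\Theta$ preserves the labels on $\Frame(\PP)$, and therefore so does $\Psi^q$.
\end{proof}

\begin{theorem}\label{thm:gcd}
If $q \ge h$ and a $\Psi$-orbit of $\inc^q(\PP)$ has cardinality $k$, then $\gcd(k,q) > 1$.
\end{theorem}

As in \cite{PP}, suppose that $\gcd(k,q) = 1$. Then $\Psi^q$ is transitive on the orbit, so by Theorem~\ref{thm:frame} the labels on $\Frame(\PP)$ are constant along it. The next proposition gives a contradiction.

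\begin{proposition}\label{prop:constant}
Suppose that $q \ge h$ and that all tableaux in some $\Psi$-orbit agree on $\Frame(\PP)$. Then $\PP$ has type $E_7$, $q = 18$, and the orbit has even cardinality.
\end{proposition}

\begin{proof}
Call a box $x$ \emph{low} if its label is $r(x)$ throughout the orbit, and \emph{high} if its label is $r(x) + q+1-h$ throughout the orbit. Since $q \ge h$, no box is both.

The label of a box that never holds a bullet drops by one under $\Psi$. So a box with constant label must receive a bullet at every promotion. In particular, $\hat 0$ is low. Any other box $b$ of $\Tree(\PP)$ can receive a bullet only from its unique lower cover $b'$, and this gives $\Psi(T)(b') = T(b) - 1$. By induction, all of $\Tree(\PP)$ is low.

A low box $x$ other than the maximum is refilled from an upper cover at every promotion. So in each tableau of the orbit, some upper cover of $x$ has label $r(x)+1$. If $x$ has only one upper cover, then that cover is low. By applying $*$, we get the dual statements for high boxes and $\Tree(\PP)^*$.

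For rectangles, shifted staircases, and propellers, $\Tree(\PP)$ meets $\Tree(\PP)^*$, which is impossible. The remaining minuscule posets are the following sets of boxes $(\text{row},\text{column})$, ordered componentwise.
\[
\ytableausetup{boxsize=0.7em}
E_6:\ \ydiagram{5,2+3,3+3,3+5}
\qquad\qquad
E_7:\ \ydiagram{6,3+3,4+3,4+5,4+5,7+2,8+1,8+1,8+1}
\]
In type $E_6$, the boxes $(1,5),(2,5),(3,5)$ are successively low, while $(3,6),(3,5)$ are successively high. This is again impossible.

In type $E_7$, the boxes $(1,6),(2,6),(3,6)$ are low and $(4,9),(4,8),(4,7)$ are high. So $(3,6)$ has label $8$ and $(4,7)$ has label $q-7$. The upper covers of the former and the lower covers of the latter are the same two boxes, $(3,7)$ and $(4,6)$. These must therefore always carry the labels $9$ and $q-8$ in some order. Under $\Psi$, a label $9$ in $(3,7)$ is replaced by $q-8$. A label $q-8$ there receives no bullet and is replaced by $q-9$. Hence $q-9 = 9$, and the label of $(3,7)$ alternates between $9$ and $10$.
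\end{proof}

\begin{remark}
Theorem~\ref{thm:frame} is proved uniformly, but Proposition~\ref{prop:constant} inspects the five families, so our proof of Theorem~\ref{thm:gcd} is not fully uniform. The exception in the proposition does occur. In type $E_7$, label $x$ by $r(x)$ if $r(x) \le 8$ and by $r(x)+1$ if $r(x) \ge 10$. Label $(3,7),(4,6),(5,5)$ by $9,10,9$. Then $\Psi$ changes these three labels to $10,9,10$ and back, fixing all the others. Thus, unlike for rectangles, a constant frame does not force a tableau to be minimal.
\end{remark}

\end{document}
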